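\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dash}{\nobreakdash-\hspace{0pt}}
\newcommand{\ba}{\backslash}
\newcommand{\st}{\operatorname{star}}
\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}
\newcommand{\formula}[1]{\text{\fontfamily{cmss}\selectfont \textup{#1}}}
\newcommand{\ind}{\formula{Ind}}

\title[Monadic definability of bicircular matroids]{A short proof that bicircular matroids are definable in monadic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funk, Mayhew, and Newman proved that a sentence of monadic second-order logic characterises the bicircular matroids.
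We give a short proof, which uses neither excluded minors nor a decomposition into $3$\dash connected pieces.
\end{abstract}

\maketitle

\section{Introduction}

Monadic second-order logic owes its prominence in graph theory to Courcelle's theorem \cite{Courcelle}, by which the properties it expresses can be decided efficiently on graphs of bounded tree-width.
Its counterpart for matroids, \mso, quantifies over subsets of the ground set and can ask whether a subset is independent.
This language defines every minor-closed class with finitely many excluded minors \cite{Hlineny}, as well as the class of lattice-path matroids \cite{JMMT}, but it does not define the class of representable matroids \cite{MNW}.
This article concerns a class of matroids arising from graphs.

Let $G$ be a graph, possibly with loops and parallel edges.
A \emph{bicycle} of $G$ is the edge-set of a minimal connected subgraph with at least two cycles.
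The bicycles are the circuits of a matroid $B(G)$ on the edge-set of $G$ (see \cite{Matthews}).
A matroid is \emph{bicircular} if deleting its loops leaves a matroid of the form $B(G)$.
We give a new proof of the following theorem of Funk, Mayhew, and Newman \cite{FMN}.

\begin{theorem}
\label{thm_main}
There is an \mso\ sentence that is satisfied by a set-system if and only if that set-system is a bicircular matroid.
\end{theorem}

We know of two earlier proofs.
The one in \cite{FMN} first recovers the vertex stars of $G$ when $B(G)$ is $3$\dash connected, in separate cases according to whether some vertex-deleted subgraph has at most one cycle.
The larger part of that proof then deals with $2$\dash separations.
It interprets the pieces of the Cunningham--Edmonds decomposition in \mso, and determines which $2$\dash sums of bicircular matroids are bicircular.
The other proof combines \cite{Hlineny} with the theorem of DeVos, Funk, Goddyn, and Royle \cite{DFGR} that the class has finitely many excluded minors.
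That theorem relies on the classification of bicircular representations \cite{CGW,Wagner} and on quasi-graphic matroids, and it does not supply a complete list of the excluded minors.

Our observation is that $3$\dash connectivity is not needed.
Suppose that a bicircular matroid is connected and cosimple, and represent it by a graph with as many loops as possible.
If this graph has at least five vertices, then a single formula with two set parameters picks out all of its vertex stars, whatever cut vertices it has (Lemma \ref{lem_stars}).
The only obstruction to this formula is ruled out by counting edges (Lemma \ref{lem_trap}).
The sentence guesses the two parameters and checks that the resulting graph represents the matroid.
The general case follows because direct sums and series extensions preserve bicircularity.
The resulting sentence is explicit, and apart from textbook matroid theory we assume only the standard facts recalled in Sections \ref{prelims} and \ref{logic}.

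Several ingredients come from earlier work.
The plan of defining the stars and then checking the graph is that of \cite{FMN}, and our good hyperplanes are adapted from the good cocircuits of that paper, which already use a circuit through a pair of clones.
What we add are the two parameters and the counting lemma, which make the test valid without $3$\dash connectivity.
The relation between clones and parallel edges in the $3$\dash connected case is due to Robbins, Slilaty, and Zhou \cite{RSZ}.
The move in the proof of Proposition \ref{prop_tidy} is the rolling operation of \cite{CGW,Wagner}, and its purpose is to obtain a presentation by cocircuits, as Bondy and Welsh did for transversal matroids \cite{BW}.
We prove all that we need of these results.

Section \ref{prelims} recalls the basic properties of bicircular matroids, and Section \ref{logic} sets up the logic.
Section \ref{cosimple} treats connected cosimple matroids, and Section \ref{reduce} deduces Theorem \ref{thm_main}.

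\section{Preliminaries}
\label{prelims}

Our matroid terminology is that of \cite{Oxley}.
A \emph{series pair} is a two-element cocircuit, and a matroid is \emph{cosimple} if every cocircuit has at least three elements.
Two elements are \emph{clones} if every circuit that contains one of them spans the other.

Let $G=(V,E)$ be a graph.
A \emph{link} is an edge that is not a loop, and two links are \emph{parallel} if they have the same ends.
We write $\st(v)$ for the set of edges incident with the vertex $v$, including loops.
A \emph{leaf} is a vertex of degree one, where a loop contributes two to the degree.
A graph is \emph{unicyclic} if it is connected and has exactly one cycle.
A connected graph has at least two cycles if and only if it has more edges than vertices, and in that case each of its cycles is contained in a bicycle.
The subgraph formed by a bicycle has no leaves.
Two vertex-disjoint cycles, together with a minimal path between them, form a bicycle called a \emph{loose handcuff}.

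The rank of $X\subseteq E$ in $B(G)$ is $|V|-a(X)$, where $a(X)$ is the number of acyclic components of the spanning subgraph $(V,X)$, isolated vertices included (see \cite[Section 6.10]{Oxley}).
The next statement follows at once.

\begin{proposition}
\label{prop_span}
Let $X\subseteq E$ and $e\in E-X$.
Then $X$ spans $e$ in $B(G)$ if and only if every end of $e$ lies in a component of $(V,X)$ that contains a cycle.
\end{proposition}

The class of bicircular matroids is closed under direct sums, by taking disjoint unions of graphs.
It is also closed under minors (see \cite[Section 3.2]{DFGR}).
Indeed, deleting an edge or contracting a link has the same effect in $G$ as in $B(G)$.
To contract a loop of $G$ at $v$, we remove $v$, turn each link $vw$ into a loop at $w$, and turn the other loops at $v$ into loops of the matroid.
In particular, a matroid is bicircular if and only if all of its components are.

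\section{Monadic second-order logic}
\label{logic}

We use the language \mso\ of \cite{FMN,MNW}.
A \emph{set-system} is a pair $(E,\mathcal{I})$ in which $E$ is a finite set and $\mathcal{I}$ is a family of its subsets.
Variables range over subsets of $E$.
The atomic formulas are $X\subseteq Y$ and $\ind[X]$, the latter meaning that $X\in\mathcal{I}$.
Other formulas are built from these with $\neg$, $\land$, and $\exists$, and a \emph{sentence} is a formula with no free variables.

The remaining connectives and $\forall$ are the usual abbreviations.
The empty set, singletons, unions, intersections, and differences can all be described in terms of inclusion, so we use them freely, and we let lower-case variables range over elements.
We can say that a set is minimal or maximal with an expressible property.
We can also say that exactly one set has such a property, or that exactly two do.

\subsection*{Matroids in monadic second-order logic.}
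There is a sentence \formula{Matroid} that holds in $(E,\mathcal{I})$ exactly when $\mathcal{I}$ is the family of independent sets of a matroid on $E$ \cite[Section 2]{MNW}.
In a matroid, each of the following notions is expressible.
A circuit is a minimal dependent set.
The set $X$ spans $e$ if $e\in X$ or if $C-X=\{e\}$ for some circuit $C$.
A hyperplane is a maximal set that fails to span some element, and a cocircuit is the complement of a hyperplane.
A component is a minimal non-empty set that contains every circuit it meets.
Clones were defined in terms of circuits and spanning, so they too are expressible.

Suppose that $\mathcal{F}$ is a family of subsets of $E$, and that each element of $E$ lies in one or two members of $\mathcal{F}$.
Then there is a graph $G(\mathcal{F})$ with vertex-set $\mathcal{F}$ and edge-set $E$, in which incidence is membership.
We say that $\mathcal{F}$ \emph{represents} a matroid $M$ if this graph exists and $M=B(G(\mathcal{F}))$.
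If the stars of a graph $G$ are distinct, then they form a family that represents $B(G)$.
The next lemma is the checking step from \cite[Section 3]{FMN}.

\begin{lemma}
\label{lem_check}
For each formula $\varphi[X,Z_{1},\ldots,Z_{k}]$ there is a formula $\formula{Rep}_{\varphi}[Z_{1},\ldots,Z_{k}]$ that holds in a matroid $M$ if and only if the family
\[
\mathcal{F}=\{X\subseteq E(M)\colon \varphi[X,Z_{1},\ldots,Z_{k}]\ \text{holds in}\ M\}
\]
represents $M$.
\end{lemma}

\begin{proof}
Using $\varphi$, we can quantify over the members of $\mathcal{F}$, and we first assert that each element lies in one or two of them.
The links of $G(\mathcal{F})$ are the elements that lie in two.
The cycles are the minimal non-empty sets $Y$ such that no intersection $F\cap Y$ with $F\in\mathcal{F}$ consists of a single link.
A set $Y$ forms a connected subgraph if and only if, whenever $Y$ is partitioned into two non-empty parts, some member of $\mathcal{F}$ meets both.
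The bicycles are the minimal sets that form a connected subgraph and contain two distinct cycles.
All of these conditions are expressible, so we can assert that a set is a circuit of $M$ if and only if it is a bicycle.
\end{proof}

\section{The cosimple case}
\label{cosimple}

We begin by choosing a convenient graph.

\begin{definition}
A graph $G$ is \emph{tidy} if it is connected and, for every vertex $v$, we have $|\st(v)|\geq 3$ and every component of $G-v$ contains a cycle.
\end{definition}

A tidy graph has no leaves, so it contains a cycle, and its bicircular matroid has rank $|V|$.
Its stars are distinct, for if $u\ne v$ and $\st(u)=\st(v)$, then $u$ is an acyclic component of $G-v$.

\begin{proposition}
\label{prop_tidy}
Let $M$ be a connected cosimple bicircular matroid with at least two elements.
Then $M=B(G)$ for some tidy graph $G$.
\end{proposition}

\begin{proof}
Since $M$ has no loops, $M=B(G)$ for some graph $G=(V,E)$ without isolated vertices.
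Choose such a graph with as many loops as possible.
Any two edges lie in a common bicycle, so $G$ is connected and $r(M)=|V|$.
Let $v$ be a vertex.
As $E-\st(v)$ has rank less than $|V|$, the set $\st(v)$ contains a cocircuit, and therefore $|\st(v)|\geq 3$.

Assume that some component $K$ of $G-v$ is a tree.
Let $e$ be an edge joining $v$ to a vertex $w$ of $K$, and obtain $G'$ from $G$ by making $e$ a loop at $w$.
Consider any $X\subseteq E-e$.
If the component of $(V,X)$ containing $w$ has a cycle, then it is not a subgraph of $K$, so it also contains $v$.
By Proposition \ref{prop_span}, it follows that $X$ spans $e$ in $B(G')$ if and only if it does so in $B(G)$.
The two matroids have the same restriction to $E-e$, so they are equal.
But $G'$ has no isolated vertices and has more loops than $G$, a contradiction.
\end{proof}

We say that a vertex $v$ \emph{traps} a vertex $u$ if $u$ lies in a unicyclic component of $G-v$.
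For example, the hub of a wheel traps each vertex of the rim.
In $K_{4}$ every vertex traps all the others, which shows that the next lemma needs five vertices.

\begin{lemma}
\label{lem_trap}
Let $G$ be a tidy graph with $n\geq 5$ vertices.
If $v$ traps some vertex, then no vertex traps $v$.
\end{lemma}

\begin{proof}
Let $K$ be a unicyclic component of $G-v$, and assume that $v$ lies in a unicyclic component $L$ of $G-u$.

We first show that $u$ is in $K$.
Suppose that $K$ has $k$ vertices, and hence $k$ edges.
Since each star has at least three edges, at least $3k-2k=k$ edges join $K$ to $v$.
If $k=1$, then the only edge of $K$ is a loop, and at least two edges join $K$ to $v$.
So in every case the subgraph induced by $V(K)\cup\{v\}$ is connected and has more edges than vertices.
It is therefore not a subgraph of $L$, and so it contains $u$.

Any other component of $G-v$ avoids $u$ and contains a neighbour of $v$, so it is a subgraph of $L$.
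Thus each component of $G-v$ has at most one cycle, and $|E(G-v)|\leq n-1$.
As $u$ and $v$ trap each other, symmetry gives $|E(G-u)|\leq n-1$.
Now
\[
3(n-2)\leq \sum_{w\notin\{u,v\}}|\st(w)|\leq |E(G-u)|+|E(G-v)|\leq 2(n-1).
\]
The middle inequality holds because an edge with two ends outside $\{u,v\}$ belongs to both $G-u$ and $G-v$, while an edge with one such end belongs to at least one of them.
Hence $n\leq 4$, a contradiction.
\end{proof}

The two parameters are the following sets of edges.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P(G)$ is the set of links that are parallel to another link.
\item $W(G)$ is the set of edges that lie in a unicyclic component of $G-v$ for some vertex $v$.
\end{enumerate}

\begin{proposition}
\label{prop_clones}
Let $G$ be a tidy graph with at least five vertices.
Distinct edges $e,f\in P(G)$ are clones in $B(G)$ if and only if they are parallel in $G$.
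\end{proposition}

\begin{proof}
Parallel links are clones by Proposition \ref{prop_span}.
Assume that $e$ and $f$ are clones but are not parallel.
Then $e$ has an end $u$ that is not an end of $f$, and $f$ has an end $v$ that is not an end of $e$.
Let $K$ be the component of $G-v$ containing $u$.
As $e\in P(G)$, there is a two-edge cycle of $K$ through $e$.
If $K$ had a second cycle, then $e$ would lie in a bicycle that avoids $v$.
By Proposition \ref{prop_span}, this circuit would not span $f$.
So $K$ is unicyclic, and $v$ traps $u$.
By symmetry $u$ traps $v$, contrary to Lemma \ref{lem_trap}.
\end{proof}

We now give the test that recognises the complement of a star.
It refers only to a matroid and two of its subsets.

\begin{definition}
\label{def_good}
Let $H$ be a hyperplane of a matroid $M$, and let $P,W\subseteq E(M)$.
An element $x\in H$ is \emph{anchored} if it lies in a circuit contained in $H$, or if $x\in W$ and $W\subseteq H$.
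We say that $H$ is \emph{$(P,W)$\dash good} if every element of $H$ that is not anchored lies in a circuit $C$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C$ contains an anchored element, and
\item $C-H$ consists of two elements of $P$, and these are clones.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem_stars}
Let $G=(V,E)$ be a tidy graph with at least five vertices, and let $P=P(G)$ and $W=W(G)$.
The $(P,W)$\dash good hyperplanes of $B(G)$ are exactly the sets $E-\st(v)$, where $v\in V$.
\end{lemma}

\begin{proof}
Let $H=E-\st(v)$.
Since $G$ is tidy, the only acyclic component of $(V,H)$ is the vertex $v$.
So $H$ has rank $|V|-1$, and it is a hyperplane by Proposition \ref{prop_span}.
Let $x$ be in $H$, and let $K$ be the component of $G-v$ that contains $x$.

Suppose that $K$ is unicyclic, so that $x\in W$.
Then $v$ traps a vertex, and Lemma \ref{lem_trap} says that no vertex traps $v$.
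Hence no edge of $W$ is incident with $v$.
This means that $W\subseteq H$, so $x$ is anchored.

Now suppose that $K$ has at least two cycles and that $x$ is not anchored.
Each cycle of $K$ is contained in a bicycle of $K$, so all of its edges are anchored.
Therefore $x$ is a cut-edge of $K$.
As $x$ is in no loose handcuff of $K$, one component of $K\ba x$ is a tree, and the other contains a cycle $Z$.
The tree contains a leaf $w$ of $K$.
Since $|\st(w)|\geq 3$, there are two edges, $e$ and $f$, joining $w$ to $v$.
They belong to $P$, and they are clones by Proposition \ref{prop_clones}.
A shortest path in $K$ from $w$ to $Z$ uses $x$, and together with $Z$ and $\{e,f\}$ it forms a loose handcuff $C$.
The edges of $Z$ are anchored and $C-H=\{e,f\}$.
Thus $H$ is $(P,W)$\dash good.

Conversely, let $H$ be a $(P,W)$\dash good hyperplane.
As $H$ has rank $|V|-1$, the graph $(V,H)$ has exactly one acyclic component, $T$.
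By Proposition \ref{prop_span}, every edge outside $H$ has an end in $T$.
If $T$ is a single vertex $v$, it follows that $H=E-\st(v)$.
So assume that $T$ has an edge $x$.

Every anchored element lies in a connected subgraph of $(V,H)$ that contains a cycle: either a bicycle, or one of the unicyclic graphs whose edges make up $W$.
Hence no edge of $T$ is anchored.
Let $C$ be a circuit through $x$ as in Definition \ref{def_good}, with $C-H=\{e,f\}$.
By Proposition \ref{prop_clones}, the links $e$ and $f$ are parallel.
The subgraph formed by $C$ is connected, and it contains both $x$ and an anchored edge.
So some edge of $C$ has exactly one end in $T$, and this edge is not in $H$.
Consequently $e$ and $f$ have exactly one end in $T$, say $w$.
The edges of $C$ in $T$ form a forest with at least one edge, and this forest has a leaf other than $w$.
That vertex is incident with no other edge of $C$, so it is a leaf of the bicycle $C$.
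This contradiction completes the proof.
\end{proof}

\begin{theorem}
\label{thm_cosimple}
There is an \mso\ sentence $\psi$ such that every matroid satisfying $\psi$ is bicircular, and every connected bicircular matroid with no series pair satisfies $\psi$.
\end{theorem}

\begin{proof}
Let $\formula{Small}[X,X_{1},\ldots,X_{4}]$ be the formula $X=X_{1}\lor\cdots\lor X=X_{4}$.
Let $\formula{Star}[X,P,W]$ say that the complement of $X$ is a $(P,W)$\dash good hyperplane.
This is an \mso\ formula, as Definition \ref{def_good} uses only notions that were expressed in Section \ref{logic}.
We let $\psi$ be
\begin{multline*}
(\forall x\,\forall y\ x=y)\ \lor\
\exists X_{1}\cdots\exists X_{4}\ \formula{Rep}_{\formula{Small}}[X_{1},\ldots,X_{4}]\\
\lor\ \exists P\,\exists W\ \formula{Rep}_{\formula{Star}}[P,W].
\end{multline*}
Any matroid with at most one element is bicircular.
By Lemma \ref{lem_check}, so is any matroid that satisfies the second or third term, whichever sets witness the quantifiers.

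Now let $M$ be a connected bicircular matroid with no series pair.
If $M$ has at most one element, then it satisfies the first term.
Otherwise it has no coloops, so it is cosimple, and Proposition \ref{prop_tidy} gives a tidy graph $G$ with $M=B(G)$.
The stars of $G$ are distinct, so they represent $M$.
If $G$ has at most four vertices, then the second term holds when $X_{1},\ldots,X_{4}$ list the stars, with repetition if necessary.
If $G$ has at least five vertices, then Lemma \ref{lem_stars} shows that the third term holds with $P=P(G)$ and $W=W(G)$.
\end{proof}

\section{Reducing to the cosimple case}
\label{reduce}

It remains to remove series pairs, which correspond to subdivided edges (compare \cite[Section 2]{DFGR}).
We call a set $S\subseteq E(M)$ \emph{redundant} if each element of $S$ forms a series pair with some element outside $S$.
A redundant set is independent, because a circuit cannot contain exactly one element of a series pair.

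\begin{proposition}
\label{prop_series}
Let $M$ be a matroid.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S$ is redundant and $M/S$ is bicircular, then $M$ is bicircular.
\item If $M$ is connected, then it has a redundant set $S$ such that $M/S$ is connected and has no series pair.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) by induction on $|S|$, the case $S=\emptyset$ being trivial.
Let $\{s,t\}$ be a series pair with $s\in S$ and $t\notin S$.
Then $S-s$ is redundant in $M/s$, so $M/s$ is bicircular.
The circuits of $M$ are obtained from those of $M/s$ by adding $s$ to each circuit that contains $t$.
If $t$ is an edge in a graph for $M/s$, then subdividing it into two edges, $s$ and $t$, changes the bicycles in exactly this way.
If instead $t$ is a loop of the matroid $M/s$, then we represent $s$ and $t$ by two loops at a new vertex.
In either case $M$ is bicircular.

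For (ii), let $S$ contain all but one element of each series class.
Then $S$ is redundant, and $(M/S)^{*}=M^{*}\ba S$ is obtained from the connected matroid $M^{*}$ by keeping one element of each parallel class.
So $(M/S)^{*}$ is connected and has no two-element circuit.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm_main}}]
Let $\psi$ be the sentence from Theorem \ref{thm_cosimple}, with all abbreviations expanded, and let $A$ and $S$ be new variables.
Obtain $\psi'[A,S]$ from $\psi$ by restricting every quantifier to subsets of $A-S$, and replacing each atomic formula $\ind[X]$ with $\ind[X\cup S]$.
If $S$ is an independent subset of $A$ in a matroid $M$, then $\psi'[A,S]$ holds in $M$ if and only if $(M|A)/S$ satisfies $\psi$.

By Section \ref{logic}, there are formulas $\formula{Component}[A]$ and $\formula{Redundant}[S]$ saying that $A$ is a component and that $S$ is redundant.
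A subset of a component $A$ is redundant in $M$ if and only if it is redundant in $M|A$.
Our sentence is
\[
\formula{Matroid}\land\forall A\,\bigl(\formula{Component}[A]\to
\exists S\,(S\subseteq A\land\formula{Redundant}[S]\land\psi'[A,S])\bigr).
\]

Suppose that $M$ satisfies this sentence.
Then $M$ is a matroid, and each component $A$ has a redundant subset $S$ such that $(M|A)/S$ satisfies $\psi$.
This minor is bicircular by Theorem \ref{thm_cosimple}, so $M|A$ is bicircular by Proposition \ref{prop_series}(i).
Hence $M$ is bicircular.

Conversely, let $M$ be a bicircular matroid and let $A$ be a component.
Proposition \ref{prop_series}(ii) provides a redundant set $S\subseteq A$ such that $(M|A)/S$ is connected and has no series pair.
Being a minor of $M$, this matroid is bicircular, so it satisfies $\psi$ by Theorem \ref{thm_cosimple}.
Therefore $M$ satisfies the sentence.
\end{proof}

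\end{document}
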